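\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\hb}{\bar h}
\newcommand{\jb}{\bar\jmath}

\begin{document}

\begin{center}
{\Large\bf The double-trace spectrum of $\mathcal N=4$ SYM at all orders in $\alpha'$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\noindent
We solve the tree-level mixing problem for long double-trace operators in $\mathcal N=4$ super Yang-Mills theory at arbitrary order in $\alpha'$, for all twists, spins and $su(4)$ channels. Our starting point is the description of string corrections by local quartic vertices on AdS$_5\times S^5$. We show that the full mixing matrix of any such vertex is obtained by multiplying explicit tridiagonal matrices. We then prove that the string correction to every anomalous dimension is a universal product of linear factors times a root of a monic equation whose coefficients are, order by order, polynomials in two Casimirs. This establishes to all orders the ten-dimensional spin bound, polynomiality, reflection symmetry and large twist universality conjectured from low orders. As applications we obtain the complete spectrum at order $(\alpha')^6$ and the subleading correction to an infinite family of spins. We also find that three-point couplings of double-trace operators are corrected already at order $\lambda^{-1}$, contrary to what has been assumed.

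\tableofcontents

\section{Introduction and summary}

At strong coupling, the logarithmic part of the tree-level half-BPS four-point functions of $\mathcal N=4$ SYM \cite{RZ} encodes a mixing matrix for degenerate double-trace operators. In supergravity its eigenvalues are simple rational functions \cite{ADHP}, and its eigenspaces are labelled by the spin $L$ of a hidden ten-dimensional conformal symmetry \cite{CHT}.

Drummond, Nandan, Paul and Rigatos \cite{DNPR} found the $\lambda^{-3/2}$ correction to all these correlators and unmixed it in the $[0,0,0]$ and $[0,1,0]$ channels. They observed that only operators of low $L$ are corrected, that the corrections are polynomials in the twist with a reflection symmetry, and that their large twist limit depends only on $L$. Drummond, Paul and Santagata \cite{DPS} determined the complete spectrum at order $\lambda^{-5/2}$ and proposed that these patterns hold at all orders. Beyond this order, the unmixed data obtained in \cite{ADPS} concern the first correction that an operator receives, at order $\lambda^{-(L+3)/2}$. Meanwhile the correlators have become much better understood. They are generated by a ten-dimensional scalar effective action \cite{AHL}, and several curvature corrections to the Virasoro-Shapiro amplitude are known \cite{AHS,AH,WWY,AD}.

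Here we give the map from the amplitude to the spectrum at every order. Our results are the following.
\begin{itemize}
\item Equation \eqref{master} gives the entire mixing matrix of an arbitrary vertex in an arbitrary channel.
\item Equations \eqref{main}--\eqref{xiflat} give the form of all anomalous dimensions to all orders. They prove the patterns of \cite{DNPR,DPS} and sharpen them by a universal factorisation.
\item Section \ref{sec:new} contains the complete spectrum at order $\lambda^{-3}$, and the order $\lambda^{-(\ell+4)/2}$ correction to the lightest operator of any even spin $\ell$ in any $[0,b,0]$ channel.
\item The conjectures about three-point couplings fail. In \cite{DNPR,DPS} their expansion is taken to start at $\lambda^{-3/2}$, with a vanishing first coefficient. We show that for degenerate operators there is a term of order $\lambda^{-1}$.
\end{itemize}

The general results rest on two inputs, stated in section \ref{sec:setup}: the supergravity mixing matrix and the effective action proposal of \cite{AHL}. We do not derive these. We need no knowledge of the curvature-dependent coefficients of the action until section \ref{sec:new}.

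Several of our tools are borrowed. The factorisation of four-dimensional blocks is due to \cite{DO}. The recursive action of crossed-channel Casimirs on blocks was applied to Witten diagrams in \cite{Zhou}, and in one dimension it is a representation of the Racah algebra \cite{GZ}. Amplitudes on AdS$_5\times S^5$ are written as polynomials in Casimirs in \cite{AD}. The ten-dimensional Casimir was constructed on $su(4)$ singlets in \cite{FFLMN}.

\section{The mixing problem and the ten-dimensional scalar}\label{sec:setup}

We write the dimension of a long double-trace primary of spin $\ell$ in $[a,b,a]$ as $\tau+\ell+2\eta/N^2$, taking $N\to\infty$ before expanding in $\lambda$. We call $(\tau,\ell,a,b)$ a channel and set
\begin{equation}
h=\tfrac\tau2+1,\quad \hb=h+\ell+1,\quad j=\tfrac b2+1,\quad \jb=j+a+1,\quad S_i=(i-\tfrac12)^2 .
\end{equation}
Our results will involve the Casimir combinations of \cite{ADPS},
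\begin{equation}
T=(h-1)\hb=\tfrac14\tau(\tau+2\ell+4),\qquad B=(j-1)\jb=\tfrac14 b(b+2a+4),
\end{equation}
and the two products
\begin{equation}
\begin{split}
\delta&=(S_h-S_j)(S_h-S_{\jb})(S_{\hb}-S_j)(S_{\hb}-S_{\jb}),\\
\Phi&=(h-\jb)_{\ell+a+3}\,(h+j-1)_{\ell+a+3}.
\end{split}
\end{equation}

Consider a massless scalar $\phi$ on AdS$_5\times S^5$. Its modes have dimension $p+2$ and lie in $[0,p-2,0]$, with $p\geq2$. Let $\cH$ be the tensor square of the one-particle space and $\mathfrak g=so(4,2)\oplus so(6)$. To a channel we associate the primaries in $\cH$ of twist $\tau+4$, spin $\ell$ and representation $[a,b,a]$. There is one for each ordered pair $(p,q)$ in the rectangle
\begin{equation}\label{rect}
x=\tfrac12(p+q)\in\{\jb,\ldots,h-1\},\qquad y=\tfrac12(q-p)\in\{1-j,\ldots,j-1\}.
\end{equation}
The Bose symmetric states correspond to the long double-trace multiplets built from $\mathcal O_p$ and $\mathcal O_q$. We will use
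\begin{equation}
r=x^2+y^2,\qquad v=xy,\qquad \pi_i=(i^2-x^2)(i^2-y^2)=i^4-i^2r+v^2 ,
\end{equation}
with primes referring to a second pair $(p',q')$, and $\sigma=r+r'$.

Since $\phi$ is a conformal field in ten dimensions, $\cH=\bigoplus_{L\geq0}\cH_L$ under $so(10,2)$, where $\cH_L$ is the module of the conserved current of spin $L$ \cite{FF}. The symmetric states have even $L$. We write $\Pi_L$ for the projectors. Bilinears in $\phi$ with at most $L$ derivatives are descendants of the currents of spin at most $L$. Hence $\bigoplus_{L'>L}\cH_{L'}$ consists of the wave functions whose derivatives up to order $L$ vanish at coincident points. A one-particle generator is a first order differential operator, as is its adjoint, so it changes $L$ by at most one.

For a correlator $\langle p\,q\,q'p'\rangle$, let $4\bs_A$ and $4\bs_S$ be the quadratic $so(4,2)$ and $so(6)$ Casimirs of the points $(12)$. Their eigenvalues are
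\begin{equation}
\bs_A=\tfrac12(S_h+S_{\hb})-\tfrac54=T+\tfrac12\ell(\ell+3),\qquad \bs_S=B+\tfrac12a(a+3).
\end{equation}
We put $\bs=\bs_A-\bs_S$ and $\tilde\bs=\bs_A+\bs_S$. The operators $\bt$ and $\bu$ are defined in the same way from $(23)$ and $(13)$, and $\bw=\bt-\bu$. Then $\bs+\bt+\bu=0$ and $\tilde\bs+\tilde\bt+\tilde\bu=\sigma-8$.

A \emph{vertex of degree $d$} is a non-commutative polynomial of degree at most $d$ in $\bs_A$, $\bs_S$, $\bw_A$, $\bw_S$, $r$, $v$, $r'$, $v'$, acting on the $\phi^4$ contact diagram. Every local $\mathfrak g$-invariant quartic interaction with at most $2d$ derivatives is of this form. Indeed, up to terms with fewer derivatives, these operators insert the scalar products of the AdS and sphere momenta. These generate all invariants, so the claim follows by induction.

The coefficient of the logarithm in the $(12)$ OPE of a vertex defines an operator $\gamma$ on $\cH$ which commutes with $\mathfrak g$. The long superblocks of $\mathcal N=4$ SYM reduce to the blocks of the scalar theory, and the disconnected coefficients differ by a factor $1/\delta$ \cite{CHT}. Our inputs are then as follows.
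\begin{enumerate}
\item[(I)] In supergravity the mixing matrix equals $-2\delta/(L+1)_6$ on $\cH_L$ \cite{ADHP,CHT}.
\item[(II)] At order $\lambda^{-n/2}$ the reduced correlators are given by a real, crossing symmetric vertex $\cA^{(n)}$ of degree $n-3$ \cite{AHL,AD}. Its part of top degree is the corresponding term of
\begin{equation}\label{VS}
\cA_{\rm flat}=\frac1{\bs\bt\bu}\Big[\exp\Big(\sum_{k=3,5,\ldots}\frac{2\zeta_k}{k}\lambda^{-\frac k2}(\bs^k+\bt^k+\bu^k)\Big)-1\Big].
\end{equation}
\end{enumerate}
The anomalous dimensions $\eta$ are thus the eigenvalues, for even $L$, of
\begin{equation}\label{Gamma}
\Gamma=\delta\Big(-\sum_L\frac{2\,\Pi_L}{(L+1)_6}+\sum_{n\geq3}\lambda^{-\frac n2}\gamma^{(n)}\Big).
\end{equation}

One selection rule is immediate. Let $J$ be the difference of the $\mathfrak g$-generators of the two particles. The operators $\bw_A$ and $\bw_S$ act, up to constants, as $\gamma\mapsto J\cdot\gamma J$, with the contraction taken over $so(4,2)$ or $so(6)$. The variables $v$ and $r$ multiply $\gamma$ from one side by expressions of degree one and two in $J$, and $v',r'$ do so from the other side. The $\phi^4$ vertex $\gamma_0$ only probes coincident points, so $\gamma_0=\Pi_0\gamma_0\Pi_0$. A vertex of degree $d$ therefore obeys
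\begin{equation}\label{sel}
\Pi_L\,\gamma\,\Pi_{L'}=0\qquad\text{for}\quad L+L'>2d .
\end{equation}

\section{The mixing matrix of a general vertex}

\subsection{Contact diagrams as matrices}

Every vertex is a sum of products of an AdS and a sphere integral. We begin with the AdS factor. Place the four points in a plane, with cross-ratios $z,\bar z$, and multiply the correlator by
\begin{equation}\label{factor}
z_{12}z_{34}\bar z_{13}\bar z_{24}-\bar z_{12}\bar z_{34}z_{13}z_{24}.
\end{equation}
The result has $sl(2)\times sl(2)$ weights $\frac12(p_i+1)$. A four-dimensional block becomes \cite{DO}
\begin{equation}
k_{\hb}(z)k_h(\bar z)-k_h(z)k_{\hb}(\bar z),\qquad k_i(z)=z^i\,{}_2F_1(i+y,i+y';2i;z).
\end{equation}
Thus $\bs_A=\frac12(S+\bar S)-\frac54$, where $S$ is the $sl(2)$ Casimir with eigenvalue $S_i$ on $k_i$. The factor \eqref{factor} only changes sign under permutations of the points, so the same relation holds in the crossed channels. Hence $\bw_A=\frac12(W+\bar W)$, with $W$ the difference of the $sl(2)$ Casimirs of $(23)$ and $(13)$. On powers of $z$,
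\begin{equation}
\begin{split}
Wz^i={}&2(i-1-x)(i-1-x')z^{i-1}+(i+y)(i+y')z^{i+1}\\
&+\big[i(i-1)-(2i-1-p)(2i-1-p')+v+v'\big]z^i ,
\end{split}
\end{equation}
and comparing series coefficients gives the three-term relation (cf.\ \cite{GZ,Zhou})
\begin{equation}
\begin{split}
Wk_i={}&2(i-1-x)(i-1-x')k_{i-1}-\frac{vv'}{i(i-1)}k_i\\
&+\frac{(i+x)(i+x')(i^2-y^2)(i^2-y'^2)}{2i^2(4i^2-1)}k_{i+1}.
\end{split}
\end{equation}

The disconnected OPE coefficients \cite{FK} of a pair $(p,q)$ are proportional to
\begin{equation}
(S_{\hb}-S_h)R_hR_{\hb},\qquad \frac{R_{i+1}}{R_i}=\frac{\pi_i}{2i(2i-1)(i-x)^2}.
\end{equation}
We therefore use the basis $e_i=\sqrt{R_iR_i'/(2i-1)}\,k_i$. Up to a constant, the coefficient of the logarithm is $\sum U_{\hb h}\,e_{\hb}(z)e_h(\bar z)$, where $U$ is antisymmetric and the AdS factor of $\gamma$ is $U_{\hb h}/\nu_{h\hb}$, with
\begin{equation}
\nu_{h\hb}=(S_{\hb}-S_h)\sqrt{(2h-1)(2\hb-1)} .
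\end{equation}
In this basis $S$ is diagonal and $W$ is the symmetric tridiagonal matrix
\begin{equation}\label{W}
W_{ii}=-\frac{vv'}{i(i-1)},\qquad W_{i+1,i}=\frac{\sqrt{\pi_i}\sqrt{\pi_i'}}{i\sqrt{4i^2-1}} .
\end{equation}
The Casimirs now act by anticommutators,
\begin{equation}\label{anti}
\bs_AU=\tfrac12\{S,U\}-\tfrac54U,\qquad \bw_AU=\tfrac12\{W,U\}.
\end{equation}

The sphere factor is obtained by $p_i\to-p_i$ and $i\to1-i$, when the blocks terminate and become the $su(4)$ harmonics. The matrices $S$ and $W$ are invariant under this substitution. The sphere factor is therefore described by an antisymmetric matrix $V$, on which $\bs_S$ and $\bw_S$ act as in \eqref{anti}. The index ranges are
\begin{equation}
i\geq\max(x,x')+1\quad\text{in AdS},\qquad \max(|y|,|y'|)+1\leq i\leq\min(x,x')\quad\text{on }S^5 .
\end{equation}
On the sphere $\sqrt{\pi_i}\sqrt{\pi_i'}$ is negative, and $W_{11}=0$.

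It remains to find the matrices of the $\phi^4$ vertex. Since $\bs_A+\bt_A+\bu_A$ is a number, we have $[\bs_A,\bt_A]=[\bt_A,\bu_A]=[\bu_A,\bs_A]$. Acting on the contact diagram, this commutator gives an interaction which is totally antisymmetric in the four legs. It has at most two derivatives, so it is a linear combination of $\bs_A,\bt_A,\bu_A,p_i^2$ and $1$. No such combination is totally antisymmetric, so it vanishes. By \eqref{anti} this means
\begin{equation}
[\Omega,U]=0,\qquad \Omega=[S,W].
\end{equation}
The contact diagram contains only spin zero, so $U$, like $\Omega$, is supported next to the diagonal. The $(i+2,i)$ entries of the commutator then force $U\propto\Omega$. In the same way $V\propto\Omega$.

To fix the dependence on the charges, note that a $\phi^4$ matrix element is a product of one overlap for each pair. It suffices to take $(p',q')=(p,q)$ and a single state. In AdS we take the product of ground states, $|\psi_p|^2\propto(p+1)\cos^{2p+4}\rho$, for which $h=x+1$. On the sphere we take the product of highest weight harmonics, $|Y_p|^2\propto p(p-1)|Y^1+iY^2|^{2p-4}$, for which $j=x-1$. The two integrals are proportional to
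\begin{equation}
\frac{(p+1)(q+1)}{h(2h+1)}=\frac{\Omega_{h+1,h}}{\nu_{h,h+1}},\qquad
\frac{p(p-1)q(q-1)}{j(2j-1)}=-pq\,\frac{\Omega_{j+1,j}}{\nu_{j,j+1}} .
\end{equation}

We arrive at the following rule. \emph{Apply the vertex to $\Omega\otimes\Omega$ using \eqref{anti}, and write the result as $\sum_\alpha U^\alpha\otimes V^\alpha$. Then in every channel}
\begin{equation}\label{master}
\boxed{\ \gamma_{pq,p'q'}=\frac{\sqrt{pq\,p'q'}}{8\,\nu_{h\hb}\,\nu_{j\jb}}\sum_\alpha U^\alpha_{\hb h}\,V^\alpha_{\jb j}\ }
\end{equation}
The overall constant $\frac18$ is fixed by the twist four value of $\eta^{(3)}$ in \cite{DNPR}, where $\cA^{(3)}=2\zeta_3$. Here and below $\eta^{(n)}$ is the coefficient of $\lambda^{-n/2}$ in $\eta$.

\subsection{The polynomial form}

To remove the square roots, write $U_{\hb h}=\hat K_{h\hb}\prod_{i=h}^{\hb-1}W_{i+1,i}$. The contact diagram has $\hat K_{h,h+1}=2h$, and $\bw_A$ acts as
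\begin{equation}\label{rec}
\begin{split}
\hat K_{h\hb}\mapsto\tfrac12\big[&\hat K_{h,\hb-1}+\hat K_{h+1,\hb}+(W_{hh}+W_{\hb\hb})\hat K_{h\hb}\\
&+W_{\hb+1,\hb}^2\,\hat K_{h,\hb+1}+W_{h,h-1}^2\,\hat K_{h-1,\hb}\big],
\end{split}
\end{equation}
where $\hat K_{hh}=0$ and the squares are squares of entries. Treating the sphere in the same way, we define the \emph{kernel}
\begin{equation}
K=\sum_\alpha\frac{\hat K^\alpha_{h\hb}}{S_{\hb}-S_h}\,\frac{\hat K^\alpha_{j\jb}}{S_{\jb}-S_j}.
\end{equation}
We call a channel generic if $b$ and $\tau-b$ are sufficiently large compared with the spins and degrees under consideration. In generic channels \eqref{rec} shows that $K$ is a polynomial in $r,v,r',v'$ with two properties:
\begin{enumerate}
\item[(a)] its coefficients are rational in $h,j$, and each factor of their denominators depends on $h$ alone or on $j$ alone;
\item[(b)] it is invariant under $(h,\hb)\to(1-\hb,1-h)$ and under $(j,\jb)\to(1-\jb,1-j)$.
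\end{enumerate}
For (b), note that the reflection preserves \eqref{rec} and reverses the signs of both the seed $2h$ and $S_{\hb}-S_h$.

The factors that we removed combine into the weight
\begin{equation}
\mu=(x^2-y^2)\,\omega(x)\,\omega(y),\qquad \omega(x)=\prod_{i=h}^{\hb-1}(i^2-x^2)\prod_{i=j}^{\jb-1}(i^2-x^2),
\end{equation}
which has a fixed sign on the rectangle \eqref{rect}. Write a state as $\sqrt{|\mu|}\,f(r,v)$ and let $\langle f\rangle=\sum\mu f/\sum\mu$. Then \eqref{master} becomes
\begin{equation}\label{poly}
\gamma f=c_{\ell a}\,\Phi\,\big\langle K\,f(r',v')\big\rangle',\qquad c_{\ell a}=\frac{(-1)^{a+1}(\ell+1)!\,(a+1)!}{16\,(2\ell+2a+7)!!},
\end{equation}
where the average is over the primed variables. Here we have used the identity
\begin{equation}\label{mass}
2^{\ell+a-1}\sum_{x,y}\mu=c_{\ell a}\,(2h-1)_{2\ell+3}\,(2j-1)_{2a+3}\,\Phi .
\end{equation}

To prove \eqref{mass}, let $I_k$ be the odd polynomial with $I_k(x+\frac12)-I_k(x-\frac12)=x^{2k}\omega(x)$. It is constant on each of the strings $\{h-\frac12,\ldots,\hb-\frac12\}$ and $\{j-\frac12,\ldots,\jb-\frac12\}$. Therefore
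\begin{equation}
\sum_{x,y}\mu=2\big[I_1(h-\tfrac12)I_0(j-\tfrac12)-I_0(h-\tfrac12)I_1(j-\tfrac12)\big],
\end{equation}
which is a polynomial in $h,j$ of degree at most $4(\ell+a)+12$. It vanishes when either string meets its own negative, and when the first string meets the second or its negative. These conditions give the $4(\ell+a)+12$ linear factors in \eqref{mass}. The constant follows from the case $j=1$, $h=a+3$, where the sum has a single term.

\subsection{The ten-dimensional spin}

Next we express $\Pi_L$ in the same basis. Give $v$ weight one and $r$ weight two, so that the weight of a polynomial is its degree in $x$. Let $P_k$ be the polynomials of weight at most $k$. Define
\begin{equation}\label{C}
\begin{split}
\cC&=\frac{\cD_x-\cD_y}{x^2-y^2},\qquad \cD_xf=\sum_\pm\alpha(\pm x)\big[f(x\pm1)-f(x)\big],\\
\alpha(x)&=\big(x^2+(\ell+2)x-T\big)\big(x^2+(a+2)x-B\big).
\end{split}
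\end{equation}
We claim that, in every channel,
\begin{equation}\label{CL}
\cC+(\ell+a)(\ell+a+7)=\sum_LL(L+7)\,\Pi_L ,
\end{equation}
and that the states of spin at most $L$ are the restrictions of $P_{L-\ell-a}$ to the rectangle.

The zeros of $\alpha$ at $h-1$, $j-1$ and $-\jb$ ensure that $\cC$ acts within the rectangle. It is Hermitian for the weight $\mu$, since $\omega(x)\alpha(x)=\omega(x+1)\alpha(-x-1)$. For $f\in P_k$ the numerator of $\cC f$ vanishes at $x=\pm y$ by symmetry. Its leading power of $x$ shows that $\cC$ preserves $P_k$ and acts on $P_k/P_{k-1}$ as $k(k+2\ell+2a+7)$. Every function on the rectangle is the restriction of a polynomial. So the eigenvectors of the left side of \eqref{CL} with eigenvalue at most $L(L+7)$ span the restriction of $P_{L-\ell-a}$.

These states have spin at most $L$. Indeed, the vertex $\bw_A^\ell\bw_S^a$ has a constant non-zero kernel, so its image is $f=1$. By the discussion above \eqref{sel}, this state has spin at most $\ell+a$, and multiplication by $v$ or $r$ raises the spin by at most one or two. It follows that the ordered eigenvalues of the right side of \eqref{CL} are bounded above by those of the left side.

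Finally, the traces of the two sides agree. The $so(10,2)$ Casimir is $2L(L+7)-16$ on $\cH_L$ and $-24$ on one particle. The generators outside $\mathfrak g$ change $p$ by one, so their cross terms do not contribute to diagonal entries in the $(p,q)$ basis. The diagonal entries of the right side are then $2\tilde\bs-2r-8$, and \eqref{C} gives the same value for the left side. Hence the spectra coincide, the inclusions of the previous paragraph are equalities, and the two Hermitian operators are equal.

On any $P_k$ the projectors $\Pi_L$ are therefore polynomials in $\cC$ with numerical coefficients. In particular their matrix elements are polynomials in $T$ and $B$. So are all averages, which are determined by $\langle1\rangle=1$ and $\langle\cC f\rangle=0$.

\section{Unmixing the spectrum at all orders}

\subsection{Result for the anomalous dimensions}

The level spacings of the first term in \eqref{Gamma} are $\delta$ times numbers which depend only on the ten-dimensional spins. Degenerate perturbation theory \cite{SW} therefore brings $\Gamma$ to block diagonal form, with blocks
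\begin{equation}
\delta\Big(-\frac2{(L+1)_6}+\Phi\sum_n\lambda^{-\frac n2}\,\Xi_L^{(n)}\Big).
\end{equation}
Here $\Phi\,\Xi_L^{(n)}$ is a linear combination, with coefficients independent of the channel, of chains
\begin{equation}\label{chain}
\Pi_L\gamma^{(n_1)}\Pi_{L_1}\gamma^{(n_2)}\cdots\Pi_{L_{k-1}}\gamma^{(n_k)}\Pi_L,\qquad n_1+\cdots+n_k=n .
\end{equation}
By \eqref{sel} only finitely many chains contribute, and they require $n\geq L+3k$. Together with \eqref{poly} and \eqref{CL}, this computes any $\Xi_L^{(n)}$ by finite algebra, with $\tau$ and $b$ kept symbolic.

Our main result describes the outcome. \emph{Fix $\ell$, $a$ and an even $L\geq\ell+a$, and let $m=\lfloor\frac12(L-\ell-a)\rfloor+1$. There are polynomials $\chi_{k,n}(T,B)$ such that, for every $\tau$ and $b$, the anomalous dimensions of the operators of ten-dimensional spin $L$ are}
\begin{equation}\label{main}
\eta=-\frac{2\delta}{(L+1)_6}+\delta\,\Phi\,\xi ,
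\end{equation}
\emph{where $\xi$ solves, as a formal series in $\lambda^{-1/2}$,}
\begin{equation}\label{char}
\xi^m+\sum_{k=1}^m\xi^{m-k}\sum_{n\geq k(L+3)}\lambda^{-\frac n2}\chi_{k,n}(T,B)=0 .
\end{equation}
\emph{The degree of $\chi_{k,n}$ is at most $n-k(\ell+a+3)$. Keeping only the terms of this degree turns \eqref{char} into $(\xi-\xi_{\rm flat})^m=0$, with}
\begin{equation}\label{xiflat}
\xi_{\rm flat}=-\frac{1}{1536\,(T-B)^{\ell+a}}\int_{-1}^1dc\,(1-c^2)^3\,\frac{C_L^{(7/2)}(c)}{C_L^{(7/2)}(1)}\;\cA_{\rm flat}\Big|_{\bs=T-B,\ \bw=c\,\bs}.
\end{equation}
In generic channels there are $m$ such operators and all roots occur. In the others there may be fewer, and they realise a subset of the roots. Before the proof we list the consequences.
\begin{itemize}
\item We have $\eta^{(n)}=0$ for $3\leq n<L+3$. This is the spin bound of \cite{DNPR}, and proposal (31) of \cite{DPS}.
\item The lightest operator of any channel has $m=1$. Its $\eta^{(n)}$ is $\delta\,\Phi$ times a polynomial in $T,B$ of degree at most $n-3-\ell-a$. It is thus a polynomial in the twist of degree at most $2n+8$, with top coefficient given by \eqref{xiflat}. This is proposal (33) of \cite{DPS}, extended to the dependence on $b$.
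\item The twist enters \eqref{char} only through $T$, and $\delta$ and $\Phi$ are also polynomials in $T$. This proves the symmetry $\tau\to-\tau-2\ell-4$ observed in \cite{DNPR}, and traces it to the symmetry $i\to1-i$ of \eqref{W}.
\item The argument below also applies to each $\Xi^{(n)}_L$ separately. At large twist and any fixed $b$, all eigenvalues of $\delta\,\Phi\,\Xi_L^{(n)}/T^{n+4}$ tend to one limit, which depends only on $n$ and $L$. In this form proposal (34) of \cite{DPS} holds.
\end{itemize}

\subsection{Cancellation of poles}

The main point to prove is that the poles of the kernels drop out. Let $X$ be any finite linear combination of chains of the form \eqref{chain}, with arbitrary vertices. We show that there is a monic polynomial $\chi_X$ of degree $m$, with coefficients polynomial in $\tau$ and $b$, which is divisible in every channel by the characteristic polynomial of $X$ on the states of spin $L$. The idea, familiar from the Harish-Chandra homomorphism, is to evaluate an invariant differential operator on highest weight vectors.

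\paragraph{Reduction to $\cH_0$.} We identify a state of $\cH_0$ with its wave function $\psi$ at coincident points. The space $\cH_0$ contains one scalar primary of dimension $\Delta$ in $[0,b,0]$ for each even $\Delta-b\geq8$. By \eqref{poly}, $\gamma_0=c_{00}\Phi\,\Pi_0$, and at $\ell=a=0$ the factor $\Phi$ is a polynomial in $\bs_A$ and $\bs_S$.

By the discussion above \eqref{sel}, every vertex has the form $\sum_\alpha u_\alpha\Pi_0u^\alpha$. The $u$'s are polynomials in one-particle generators, and $\alpha$ is contracted invariantly in a finite sum of tensor powers of the adjoint representation of $\mathfrak g$. Cutting each chain at its last $\Pi_0$, we get
\begin{equation}
X=X_1X_2,\qquad X_2:\cH\to F\otimes\cH_0,\qquad X_1:F\otimes\cH_0\to\cH .
\end{equation}
Here $F$ is again such a sum, and both maps commute with $\mathfrak g$. In each channel $X$ and $Y=X_2X_1$ have the same non-zero eigenvalues, with multiplicities.

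The $u$'s change $L$ by bounded amounts, so each projector standing between two factors $\Pi_0$ in $Y$ can be replaced by a polynomial in the $so(10,2)$ Casimir. The entries of $Y$ are then sums of products of operators $\Pi_0u\Pi_0$, with $u$ a polynomial in one-particle $so(10,2)$ generators. The ten-dimensional OPE expresses all derivatives at coincident points of a wave function in $\cH_0$ through derivatives of $\psi$. So $\Pi_0u\Pi_0$ is a differential operator on $\psi$, and $Y$ is an invariant differential operator on $F$-valued functions on AdS$_5\times S^5$.

\paragraph{Evaluation at a point.} Let $\psi\in F\otimes\cH_0$ be a highest weight primary of our channel. It has energy $\tau+\ell+4$, and charge $a+b$ under a rotation of $S^5$. Let $o$ be a point at the centre of AdS and on the great circle of that rotation. The function $\psi$ is annihilated by the four special conformal generators and by the four $so(6)$ generators which raise the charge.

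These eight generators, the energy and the charge form a Lie algebra whose vector fields span the complexified tangent space at $o$. Every derivative of $\psi$ at $o$ is therefore obtained from $\psi(o)$ by a matrix polynomial in $\tau$ and $b$. Since $\psi$ is analytic, it is determined by $\psi(o)$, and
\begin{equation}
(Y\psi)(o)=Y(\tau,b)\,\psi(o)
\end{equation}
for a polynomial matrix $Y(\tau,b)$. The remaining highest weight conditions say that $\psi(o)$ lies in the space $F_{\ell a}\subset F$ of highest weight vectors of spins $(\ell,a)$ for the $so(4)\oplus so(4)$ which commutes with the energy and the charge.

In a generic channel every vector of $F_{\ell a}$ occurs. This is the rule for tensoring a representation with large labels by $F$: each weight vector of $F_{\ell a}$ combines with one scalar primary of $\cH_0$ to give one primary in our channel. That scalar primary has even $\Delta-b$, as required, because $F$ is built from adjoint representations. In a generic channel the space of spin $L$ also has dimension $\dim P_{L-\ell-a}/P_{L-\ell-a-1}=m$.

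A polynomial in $\tau,b$ which vanishes on all generic channels is zero. Thus $Y(\tau,b)$ always preserves $F_{\ell a}$, and
\begin{equation}
\chi_X(\xi)=\xi^{\,m-\dim F_{\ell a}}\det{}_{F_{\ell a}}\big(\xi-Y(\tau,b)\big)
\end{equation}
is a polynomial in $\xi,\tau,b$. In generic channels it is the characteristic polynomial of $X$.

\paragraph{Non-generic channels.} In the other channels $Y$ is the restriction of $Y(\tau,b)$ to an invariant subspace. This proves divisibility whenever $X$ is invertible on the states of spin $L$. To remove this condition, add $\epsilon\sum_f\Pi_Lf\gamma_*f\,\Pi_L$ to $X$, where $\gamma_*$ is the vertex $\bw_A^\ell\bw_S^a$ and $f$ runs over the monomials in $P_{L-\ell-a}$. The added operator is definite on the states of spin $L$. The sum is then invertible for small $\epsilon\neq0$, and we let $\epsilon\to0$.

\paragraph{The factor $\Phi$.} Now take for $X$ any truncation of $\Phi\sum_n\lambda^{-n/2}\Xi_L^{(n)}$. By \eqref{poly} and \eqref{CL}, the coefficient of $\xi^{m-k}$ in $\chi_X$ is $\Phi^k$ times a rational function with properties (a) and (b). Every factor of $\Phi$ depends on both $h$ and $j$, so it cannot cancel a denominator of type (a). The rational function is therefore itself a polynomial, and by (b) it is a polynomial in $T$ and $B$. This proves \eqref{main} and \eqref{char}.

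\subsection{The flat space limit}

To find the degrees, we scale $h,j,x,y$ to infinity at fixed ratios, with $0<j<h$ and $\ell,a$ fixed. Then $\bs\to h^2-j^2$, which is $T-B$ at leading order. The entries of $W$ become constant along each diagonal, so $W$ acts by multiplication in Fourier space:
\begin{equation}
\bw_A\to\frac{-vv'+\sqrt{\pi_h\pi'_h}\cos\theta}{h^2},\qquad
\bw_S\to\frac{-vv'-\sqrt{|\pi_j\pi'_j|}\cos\varphi}{j^2}.
\end{equation}
The Fourier transform of $\Omega$ is proportional to $\sin\theta$. Relative to the contact diagram at spin zero, taking $U_{\hb h}/\nu_{h\hb}$ thus amounts to integrating the vertex against
\begin{equation}
\frac2\pi\sin^2\theta\,\frac{\sin(\ell+1)\theta}{(\ell+1)\sin\theta}\,d\theta ,\qquad 0\leq\theta\leq\pi .
\end{equation}
This integral is the eigenvalue of a convolution on $S^3$ on harmonics of degree $\ell$. The same holds for $\varphi$ and $a$.

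Now introduce a vector $n=(n_0,n_A,n_S)\in\mathbb R\oplus\mathbb R^4\oplus\mathbb R^4$ with
\begin{equation}
n_0=\frac v{hj},\qquad n_A^2=\frac{\pi_h}{h^2(h^2-j^2)},\qquad n_S^2=-\frac{\pi_j}{j^2(h^2-j^2)} .
\end{equation}
Let $\theta$ be the angle between $n_A$ and $n_A'$, and $\varphi$ that between $n_S$ and $n_S'$. Then $n^2=1$ and $\bw=\bs\,n\cdot n'$. The weight of the contact diagram is
\begin{equation}
(x^2-y^2)\,\pi_h\pi_j\,dx\,dy\ \propto\ n_A^2\,n_S^2\,d(n_A^2)\,dn_0 ,
\end{equation}
which is the round measure on $S^8$. At leading order $\gamma^{(n)}$ is therefore $c_{00}\bs^3$ times the convolution on $S^8$ with the top degree part of $\cA^{(n)}$, acting on functions of $so(4)\oplus so(4)$ type $(\ell,a)$.

The states $\sqrt{|\mu|}\,P_{L-\ell-a}$ become the polynomials in $n$ of this type with degree at most $L$. Hence $\Pi_L$ tends to the projector on spherical harmonics of degree $L$. Every chain \eqref{chain} grows at most like $(T-B)^n$, which gives the bound on the degree of $\chi_{k,n}$. In the limit all $\gamma^{(n)}$ commute with all $\Pi_L$, so only first order perturbation theory survives. The Funk-Hecke formula, with normalised measure $\frac{35}{32}(1-c^2)^3dc$ and $c_{00}=-\frac1{1680}$, then gives \eqref{xiflat}. This completes the proof.

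\section{New results beyond order $\lambda^{-5/2}$}\label{sec:new}

We now insert the known vertices. From \eqref{VS} and equations (55) and (56) of \cite{AD}, we have $\cA^{(4)}=0$ and
\begin{align}
\cA^{(5)}&=\zeta_5\Big[\sum\bs^2-3\sigma+\tfrac{33}2\Big],\qquad
\cA^{(6)}=\tfrac23\zeta_3^2\sum\big(\bs^3-2\bs\tilde\bs\big),\\
\cA^{(7)}&=\zeta_7\Big[\sum\Big(\bs^4-\tfrac{19}8\hat\bs\bs^2+\big(\tfrac{413}{24}-\tfrac{21}{16}\sigma\big)\bs^2+\tfrac{15}{16}\hat\bs^2\Big)+\tfrac{105}{32}\sigma^2+\ldots\Big].\label{A7}
\end{align}
The sums run over $\bs,\bt,\bu$, products are symmetrised, and $\hat\bs=\tilde\bs+\frac83$. The dots have degree at most one. Since $\gamma^{(3)}$ is block diagonal, first order perturbation theory suffices at these orders.

\subsection{The complete spectrum at order $\lambda^{-3}$}

The recursion \eqref{rec} gives the following AdS factors of the kernel:
\begin{equation}
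\begin{array}{c|ccc}
&\ell=0&\ell=1&\ell=2\\\hline
\bw_A&-vv'/T&1/2&0\\
\bw_A^2&\kappa_h+\kappa_{-h}+(vv'/T)^2&-vv'/T&1/3
\end{array}
\end{equation}
where
\begin{equation}
\kappa_h=\frac{\pi_{h+1}\pi'_{h+1}}{4h(h+1)^2(2h+3)} .
\end{equation}
The sphere factors follow from $(h,\ell,T)\to(j,a,B)$. The same recursion shows that, acting on the contact diagram, $\bw\bs=\bs\bw$ and
\begin{equation}
\bw\bs\bw=\bs\bw^2-\tfrac12\bw\tilde\bw+\bs\big(\tfrac32\tilde\bs+8-\sigma\big),
\end{equation}
where $\tilde\bw=\bw_A+\bw_S$. Therefore
\begin{equation}
\begin{split}
\cA^{(5)}&=\tfrac12\zeta_5\big[3\bs^2+\bw^2-6\sigma+33\big],\\
\cA^{(6)}&=\tfrac12\zeta_3^2\big[\bs^3-\bs\bw^2-\bw\tilde\bw+\bs(2\sigma-16-5\tilde\bs)\big].
\end{split}
\end{equation}
Only $L=0$ and $L=2$ are corrected. We abbreviate $D=T-B$ and $E=T+B$. For $\ell=a=0$, equation \eqref{C} gives
\begin{equation}\label{Caction}
\begin{split}
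\cC\,r&=18r-10E+8,\qquad \cC\,v^2=18v^2-2TB,\\
\cC\,r^2&=44r^2+(82-28E)r-8v^2+8TB-18E+8,\\
\cC\,rv^2&=44rv^2-2TB\,r+(74-18E)v^2-2TB,\\
\cC\,v^4&=44v^4-2TB\,r-(12TB-18E+8)v^2 .
\end{split}
\end{equation}

For $L=0$ we average the kernel over both pairs, using $\langle r\rangle=\frac19(5E-4)$ and $\langle v^2\rangle=\frac19TB$. The average of $\bw_A^2$ is $\frac1{81}(4D^2+80D+64T+B^2+320)$. Those of $\bw^2$ and $\bw\tilde\bw$ are then $\frac1{81}(9D^2+64E+640)$ and $\frac1{81}D(224-E)$, and we find
\begin{equation}\label{L0}
\begin{split}
\eta^{(5)}_{L=0}&=-\frac{\zeta_5\,\delta\,\Phi}{38880}\big(36D^2-68E+535\big),\\
\eta^{(6)}_{L=0}&=-\frac{\zeta_3^2\,\delta\,\Phi}{3780}\,D\big(D^2-4E-32\big).
\end{split}
\end{equation}

For $L=2$ and $\ell+a=2$ the state is $f=1$. For $\ell+a=1$ it is $f=v$, and $\langle\cC v^2\rangle=0$ gives $\langle v^2\rangle=\frac1{11}TB$. For $\ell=a=0$ there are two states, $r-\langle r\rangle$ and $v^2-\langle v^2\rangle$. By \eqref{Caction} their Gram matrix is $\frac2{891}G$, with
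\begin{equation}
G=\begin{pmatrix}20E^2-185E+200-72TB&TB(4E-50)\\ TB(4E-50)&TB(8TB-9E)\end{pmatrix}.
\end{equation}
A kernel whose spin two part has coefficient matrix $k$ in this basis acts as $\frac2{891}kG$. For $\bw_A^2$ we have
\begin{equation}
k=\frac1{4T-5}\begin{pmatrix}T-1&-1\\-1&5/T\end{pmatrix}.
\end{equation}
The poles cancel in $kG$. Adding the sphere and cross terms gives
\begin{equation}\label{blocks}
kG\big|_{\bw^2}=9D^2+18E-10Q,\qquad kG\big|_{\bw\tilde\bw}=D(Q-9E),
\end{equation}
where $Q$ and its eigenvalues are
\begin{equation}
Q=\begin{pmatrix}10E-8&2TB\\-18&0\end{pmatrix},\qquad Q_\pm=5E-4\pm\sqrt{(5E-4)^2-36TB}.
\end{equation}
Collecting all cases, we obtain
\begin{equation}
\eta^{(5)}_{L=2}=-\frac{\zeta_5\,\delta\,\Phi}{166320}\,\varrho_5,\qquad
\eta^{(6)}_{L=2}=\frac{\zeta_3^2\,\delta\,\Phi}{166320}\,\varrho_6,
\end{equation}
with
\begin{equation}\label{table}
\begin{array}{c|c|c}
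(\ell,a)&\varrho_5&\varrho_6\\\hline
(2,0),\ (1,1),\ (0,2)&1&D+3(\ell-a)\\
(1,0)&D&D(D+2)-B\\
(0,1)&D&D(D-2)-T\\
(0,0)&D^2+2E-\frac{10}9Q_\pm&D(D^2+E-Q_\pm)
\end{array}
\end{equation}
In the last row the root $Q_-$ is absent for $b\leq1$ and the root $Q_+$ is absent for $\tau=b+4$, because the corresponding eigenvectors vanish on the rectangle. All the values of $\eta^{(5)}$ agree with equations (39)--(43) of \cite{DPS}, which were found by a different method. The values of $\eta^{(6)}$ in \eqref{L0} and \eqref{table} form the complete spectrum of the $\partial^6\mathcal R^4$ correction.

\subsection{Three-point couplings at order $\lambda^{-1}$}

Up to factors independent of $\lambda$, the leading large $N$ couplings of a double-trace operator to $\mathcal O_p\times\mathcal O_q$ are the components of the corresponding unit eigenvector of $\Gamma$. Consider the two operators with $L=2$ and $\ell=a=0$. Mixing with other values of $L$ starts at order $\lambda^{-5/2}$. Within the block, the eigenvectors are those of
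\begin{equation}
\Xi_2^{(5)}+\lambda^{-\frac12}\,\Xi_2^{(6)}+\lambda^{-1}\,\Xi_2^{(7)}+\ldots .
\end{equation}
By \eqref{blocks} the first two terms are functions of $Q$, and the first has distinct eigenvalues. So there is no rotation at order $\lambda^{-1/2}$, and there is one at order $\lambda^{-1}$ unless $\Xi_2^{(7)}$ commutes with $Q$.

A matrix $M$ commuting with $Q$ obeys $9M_{12}+TB\,M_{21}=0$. For $M=kG$ with $k$ symmetric,
\begin{equation}\label{Theta}
\begin{split}
9M_{12}+TB\,M_{21}&=TB(4E-50)\,\Theta,\\
\Theta&=9k_{11}+(5E-4)k_{12}+TB\,k_{22}.
\end{split}
\end{equation}
For a given vertex $\Theta$ is a rational function of $T$ and $B$. To show that it is not identically zero, we may evaluate it at any regular point. In appendix \ref{app} we find, for the vertex \eqref{A7},
\begin{equation}\label{Thetaval}
\Theta\big|_{T=B=8}=\frac{16779}{104}\,\zeta_7 .
\end{equation}
Hence \emph{the three-point couplings of these operators have a non-zero correction of relative order $(\zeta_7/\zeta_5)\lambda^{-1}$, for all $(\tau,b)$ outside at most an algebraic curve.}

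The expansion of the couplings assumed in \cite{DNPR}, and in equation (24) of \cite{DPS}, therefore does not extend to degenerate operators. The effect is invisible in the correlators below order $\lambda^{-7/2}$, because it rotates two operators whose dimensions differ only at order $\lambda^{-5/2}$.

\subsection{The subleading correction for all spins}

The bound on the degree in \eqref{char} lets finitely many numbers determine a whole tower of operators. Take $a=0$ and $L=\ell\geq2$ even. At order $\lambda^{-(\ell+3)/2}$ the coefficient in $\xi$ is a constant, and \eqref{xiflat} gives
\begin{equation}
\eta^{(\ell+3)}=-\frac{\ell!\,\zeta_{\ell+3}}{2^{\ell+3}(2\ell+7)!!}\,\delta\,\Phi ,
\end{equation}
in agreement with equation (29) of \cite{DPS}. At the next order it is linear, and \eqref{xiflat} gives
\begin{equation}
\zeta_{\ell+3}\,\frac{\eta^{(\ell+4)}}{\eta^{(\ell+3)}}=-(T-B)\sum_{i+k=\frac\ell2-1}\zeta_{2i+3}\zeta_{2k+3}+\text{const},
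\end{equation}
where $i,k\geq0$.

The constant is fixed at twist four, where $T=2\ell+8$, $B=0$ and there is no mixing. There the left side is $\zeta_{\ell+3}$ times the ratio of the coefficients of the top power $s_2^\ell$ in the $\langle2222\rangle$ Mellin amplitudes at the two orders, taken at the twist four pole $s_1=\frac83$. Here $s_1,s_2$ are the Mellin variables of \cite{AHS}. By equations (1.1) and (3.21) of that paper, this equals
\begin{equation}
-\sum_{i+k=\frac\ell2-1}\zeta_{2i+3}\zeta_{2k+3}\Big[\frac{\ell^2}4+\frac{35\ell}{12}+\frac12+2ik+\frac43(\ell+6)\Big].
\end{equation}
We conclude that, for every twist and every $b$,
\begin{equation}
\eta^{(\ell+4)}=\frac{\ell!\,\delta\,\Phi}{2^{\ell+3}(2\ell+7)!!}\sum_{i+k=\frac\ell2-1}\zeta_{2i+3}\zeta_{2k+3}\Big[T-B+\frac{\ell^2+9\ell+2}4+2ik\Big].
\end{equation}
For $\ell=2$ this reproduces the entry $\varrho_6=D+6$ of \eqref{table}.

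\section{Conclusions}

Given the effective action, we have reduced the tree-level spectrum at any order in $\alpha'$ to finite matrix algebra and determined its general form. Several questions remain.
\begin{itemize}
\item Our statements hold order by order in $\lambda^{-1/2}$. At twists of order $\lambda^{1/4}$ the double-trace levels cross those of massive strings. Inserting the resummed amplitudes of \cite{AD} into \eqref{master} may give access to this regime.
\item The spin two blocks at orders $\lambda^{-5/2}$ and $\lambda^{-3}$ commute, while the next one does not. We have no structural explanation of the first fact.
\item Formula \eqref{master} represents each vertex by words in two generators of the Racah algebra. It would be interesting to know whether the words selected by string theory have a simple generating function.
\end{itemize}

\appendix
\section{The spin two block at order $\lambda^{-7/2}$}\label{app}

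We evaluate \eqref{Theta} at $h=j=3$, that is $T=B=8$. Terms of \eqref{A7} which contain no $\bw$ or $\tilde\bw$ and are at most linear in $\sigma$ have no spin two block. Neither do the omitted terms, by \eqref{sel}. What remains of $\cA^{(7)}/\zeta_7$ is the symmetrisation of
\begin{equation}\label{A7red}
\tfrac18\bw^4+\tfrac34\bs^2\bw^2-\tfrac54\sigma\bw^2+\tfrac{19}{32}\big(\hat\bs\bw^2+2\bs\bw\tilde\bw\big)+\tfrac{413}{48}\bw^2+\tfrac{15}{32}\tilde\bw^2+\tfrac{15}4\sigma^2 .
\end{equation}

Write $f\simeq f_1r+f_2v^2$ for the spin two part of $f$, modulo constants. For even $f\in P_4$ it equals $\frac1{26}(44-\cC)f$, so \eqref{Caction} gives
\begin{equation}
13r^2\simeq183r+4v^2,\qquad 13rv^2\simeq64r+107v^2,\qquad 13v^4\simeq64r+244v^2 .
\end{equation}
A kernel $ff'$ has $\Theta=9f_1^2+76f_1f_2+64f_2^2$.

Let $F_i=\pi_i\pi_i'$, so that $\kappa_3=F_4/1728$ and $\kappa_{-3}=F_2/144$. Then
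\begin{equation}
\Theta(\kappa_{\pm3})=\pm\tfrac23,\quad \Theta(F_0)=64,\quad \Theta(\sigma\kappa_3)=-\tfrac{84}{13},\quad \Theta(\sigma\kappa_{-3})=-\tfrac{124}{13}.
\end{equation}
The recursion \eqref{rec} gives the kernels of the symmetrised products:
\begin{equation}
\begin{array}{c|c|c}
\text{vertex}&K&\Theta\\\hline
\bw^2&2\kappa_3+2\kappa_{-3}&0\\
\tilde\bw^2&2\kappa_3+2\kappa_{-3}+F_0/16&4\\
\bs^2\bw^2&20\kappa_3+6\kappa_{-3}&28/3\\
\hat\bs\bw^2+2\bs\bw\tilde\bw&\frac{112}3(\kappa_3+\kappa_{-3})+16\kappa_3-8\kappa_{-3}&16\\
\sigma\bw^2&2\sigma(\kappa_3+\kappa_{-3})&-32\\
\sigma^2&\sigma^2&18
\end{array}
\end{equation}
Four steps of \eqref{rec} express the kernel of $\bw^4$ as a sum of nine terms $F_iF_k$. We list their coefficients, the spin two parts of $f=\pi_i\pi_k$, and their contributions to $169\,\Theta$:
\begin{equation}
\begin{array}{c|c|r|r|c}
(i,k)&\text{coefficient}&13f_1&13f_2&169\,\Theta\\\hline
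(4,5)&1/2395008&-142560&8910&267300/7\\
(4,4)&1/435456&-61632&4500&231552/7\\
(4,3)&1/1088640&-21984&2526&155564/315\\
(4,2)&53/725760&-6144&1896&-806448/35\\
(4,0)&1/311040&-960&1860&2720/9\\
(2,3)&1/90720&-264&258&-1004/315\\
(2,2)&1/2880&816&-132&-1872/5\\
(2,1)&11/4320&216&-54&-3564/5\\
(2,0)&17/20736&-192&24&136/9
\end{array}
\end{equation}
The last column sums to $47944$, so $\Theta(\bw^4)=3688/13$. Substituting into \eqref{A7red}, we obtain
\begin{equation}
\frac{461}{13}+7+40+\frac{19}2+\frac{15}8+\frac{135}2=\frac{16779}{104},
\end{equation}
which is \eqref{Thetaval}.

\end{document}
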